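\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\der}{\mathcal{D}}
\newcommand{\clus}{\mathcal{C}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Categorifying non-integer quivers: a short proof]
{Categorifying Non-Integer Quivers:\\ A Short Proof in Types $H_4$, $H_3$ and $I_2(2n+1)$}
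\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, uniform in the type, of the theorems of Duffield and
Tumarkin on the categorification of quivers of types $H_4$, $H_3$ and
$I_2(2n+1)$. The projections of modules, the tilting theory and the tropical
seed pattern come from the linearity of simple reflections over a ring of
Chebyshev polynomials. The semiring action comes from one explicit
self-adjoint functor. We also determine the fields over which the relations of
this action can be realised by natural isomorphisms.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Fomin and Zelevinsky classified the cluster algebras with finitely many cluster
variables in terms of finite crystallographic root systems~\cite{FZ}. In the
simply-laced types, the combinatorics of these algebras is modelled by the
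cluster category of a Dynkin quiver. Clusters become tilting objects, and
exchanging a summand of a tilting object mutates the quiver of its endomorphism
algebra~\cite{BMRRT,BMR}.

The mutation rule also makes sense for quivers with real weights, and so for
orientations of non-crystallographic Coxeter diagrams. Duffield and
Tumarkin~\cite{DT} categorified these mutations using \emph{weighted foldings}
$F\colon Q\to Q'$ of types
\[
\Delta\to\Delta'\ =\ E_8\to H_4,\qquad D_6\to H_3,\qquad A_{2n}\to I_2(2n+1).
\]
Our goal is a short proof of their four main theorems, which we state in the
original order. We fix such a folding and an algebraically closed field $K$, and
write $\der=\der^b(\md KQ)$. The first theorem concerns the projection of
dimension vectors along $F$.

\begin{thm}[Section~\ref{s:proj}]\label{A}
Give the row of the Auslander--Reiten quiver of $\md KQ$ containing the
injective module $I(x)$ the weight of the vertex $x$.
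\begin{enumerate}
\item Projecting dimension vectors gives a bijection from the modules in the
rows of weight $1$ to the positive roots of $\Delta'$.
\item If $F(x)=F(y)$, where $x$ has weight $1$ and $y$ has weight $w$, then the
projected dimension vector of $\tau^mI(y)$ is $w$ times that of $\tau^mI(x)$.
\end{enumerate}
The same holds in $\der$, where (a) applies to each even degree and gives the
negative roots in each odd degree.
\end{thm}

The weights come from a semiring $R_+$, which acts on these categories.

\begin{thm}[Section~\ref{s:action}]\label{B}
The semiring $R_+$ acts on $\md KQ$ and on $\der$. In each category, the
indecomposables that project to roots of $\Delta'$ form a minimal set of
$R_+$-generators.
\end{thm}

Mutations of $Q'$ are then categorified by the $R_+$-tilting objects of the
cluster category $\clus$ of $Q$.

\begin{thm}[Sections~\ref{s:cluster} and~\ref{s:cg}]\label{C}
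Let $T\in\clus$ be a basic $R_+$-tilting object.
\begin{enumerate}
\item There is an associated basic tilting object $\wh T$, and $T\mapsto\wh T$
is injective.
\item The number of indecomposable summands of $T$ is $|Q'_0|$.
\item Every almost complete $R_+$-tilting object has precisely two complements.
\item The semiring $R_+$ acts on $\md A_T$, where $A_T=\End_\clus(\wh T)$.
\item The quiver of $A_T$ has a weighted folding. Replacing a summand of $T$ by
the other complement mutates the folded quiver at the corresponding vertex.
\end{enumerate}
\end{thm}

The last theorem compares the tropical seed patterns of $Q$ and $Q'$.

\begin{thm}[Section~\ref{s:cg}]\label{D}
The $c$-vectors of $Q'$ are roots of $\Delta'$, hence sign-coherent. Each
$C$-matrix $C'$ of $Q'$ is obtained by projecting the columns of weight $1$ of
the corresponding $C$-matrix of $Q$. The same projection takes the corresponding
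$G$-matrix of $Q$ to $({C'}^T)^{-1}$, so the two definitions of the $g$-vectors
of $Q'$ agree.
\end{thm}

One point about the field needs care. An action consists of functors $\wh r$
with $\wh{rs}\cong\wh r\,\wh s$, and in~\cite{DT} these isomorphisms are checked
on objects. In that sense we prove Theorems~\ref{B} and~\ref{C}(d) for every $K$.
Call $K$ \emph{exceptional} if its characteristic is a proper divisor of $2n+1$;
this never happens in types $H_3$ and $H_4$, where $n=2$. We obtain
\emph{natural} isomorphisms whenever $K$ is not exceptional, and we show that
for exceptional $K$ they cannot exist. No other statement depends on $K$.

The proofs in~\cite{DT} treat types $H$ and $I$ separately, using radical series,
trigonometric identities and an analysis of $\Hom$-spaces and exchange triangles.
The closest later work is that of Heng~\cite{He}, who recovers the projection and
the action on modules over $\mathbb C$ from quiver representations in
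Temperley--Lieb--Jones fusion categories, and of Qiu and Zhang~\cite{QZ}, who
recover the exchange graph from a theory of fusion-stable tilting.
Sign-coherence in finite Coxeter types is also treated in~\cite{AC}.

We use no fusion categories and no results from these papers. Theorem~\ref{A}
follows from a single formula, \eqref{e:class}. Theorem~\ref{C}(a)--(c) is an
induction on the rank, and Theorems~\ref{C}(e) and~\ref{D} are an induction on
mutations. None of this needs the functors $\wh r$, which are constructed
afresh from a two-term formula.

Several ingredients are borrowed. Viewing the unfolded root lattice as a module
over a larger ring goes back to Lusztig~\cite{Lu} and Dyer~\cite{Dy}, and is
central in~\cite{He}. The induction by rotation is that of Fomin and
Zelevinsky~\cite{FZY}, used for all finite Coxeter groups in~\cite{FR}. The skew
form of Lemma~\ref{l:sign} follows Reading and Speyer~\cite{RS}. Our functor
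plays the role of tensoring with a generating object in~\cite{He}. It is built
from the Temperley--Lieb structure on a graph~\cite{EO}, Kauffman's
crossing~\cite{Ka} and Wenzl's recursion~\cite{We}; see~\cite{DP} for the link
with self-adjoint functors.

\medskip
Section~\ref{s:fold} sets up the foldings and Section~\ref{s:proj} treats the
projections. We construct the action in Section~\ref{s:action}, and study
tilting objects in Section~\ref{s:cluster} and seeds in Section~\ref{s:cg}.
Section~\ref{s:exc}, on which nothing else depends, deals with exceptional fields.

\section{Chebyshev polynomials and foldings}\label{s:fold}

\subsection{The coefficient ring}
Fix $n\ge2$, with $n=2$ in types $H_3$ and $H_4$. Define Chebyshev polynomials by
$u_{-1}=0$, $u_0=1$ and $u_{k+1}=xu_k-u_{k-1}$. Let
\[
R=\ZZ[x]/(u_n-u_{n-1}),
\]
and let $\psi_k\in R$ be the image of $u_k$. Running the recursion outwards from
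$\psi_n=\psi_{n-1}$ gives $\psi_k=\psi_{2n-1-k}$ and $\psi_{2n}=0$.

The indices $a,b$ always lie in $\{0,\dots,n-1\}$. The $\psi_a$ form a
$\ZZ$-basis of $R$. Their non-negative span $R_+$ is a semiring, since
$u_ku_l=\sum_{j=0}^lu_{k-l+2j}$ for $k\ge l$. We have
$\psi_1\psi_a=\sum_{b\sim a}\psi_b$, where $\sim$ is adjacency in the path
$0,1,\dots,n-1$ with a loop added at $n-1$. So multiplication by $\psi_1$, and
hence by any element of $R$, has a symmetric matrix. Writing $t(r)$ for the
coefficient of $\psi_0$ in $r$, we deduce that
\begin{equation}\label{e:trace}
t(\psi_a\psi_b)=\delta_{ab}.
\end{equation}
Evaluation at $2\cos\frac{\pi}{2n+1}$ is a ring homomorphism
$d\colon R\to\mathbb R$. The \emph{weights}
$w_a=d(\psi_a)=\sin\frac{(a+1)\pi}{2n+1}\big/\sin\frac{\pi}{2n+1}$ satisfy
\begin{equation}\label{e:weights}
1=w_0<w_1<\dots<w_{n-1}.
\end{equation}

\subsection{The foldings}
Let $Q'$ be any orientation of the Coxeter diagram $\Delta'$, with vertices
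$1,\dots,N$ numbered so that arrows increase. For an arrow $i\to j$, put
$r_{ij}=\psi_1$ if its edge is labelled $2n+1$, and $r_{ij}=1$ otherwise; the
arrow has weight $d(r_{ij})$. Put $r_{ij}=0$ if there is no arrow $i\to j$.

The quiver $Q$ has vertices $(i,a)$ of weight $w_a$, and
$t(\psi_ar_{ij}\psi_b)$ arrows $(i,a)\to(j,b)$. The map $F(i,a)=i$ gives exactly
the foldings of~\cite{DT}. We identify $\ZZ^{Q_0}$ with $R^N$, sending the simple
root at $(i,a)$ to $\psi_ae_i$. Thus the class $[X]$ of an object of $\der$ lies
in $R^N$, and its \emph{projection} is $d[X]\in\mathbb R^N$.

Define an $R$-bilinear form and $R$-linear maps on $R^N$ by
\[
\langle\alpha,\beta\rangle=\sum_i\alpha_i\beta_i-\sum_{i,j}r_{ij}\alpha_i\beta_j,
\qquad
s_i(\alpha)=\alpha-\bigl(\langle\alpha,e_i\rangle+\langle e_i,\alpha\rangle\bigr)e_i .
\]
By~\eqref{e:trace}, $\chi=t\langle-,-\rangle$ is the Euler form of $Q$, and $s_i$
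is the product of the $n$ commuting simple reflections of $\Delta$ at the
vertices $(i,a)$. The projection $d$ turns $s_i$ into the $i$-th simple
reflection of $\Delta'$. The group $W=\langle s_1,\dots,s_N\rangle$ preserves
$\langle\alpha,\alpha\rangle$.

\section{Projections of module and derived categories}\label{s:proj}

We use the following facts on Dynkin quivers~\cite{BGP,Ha}. Taking classes is a
bijection from indecomposable modules to positive roots. Each indecomposable of
$\der$ is a shifted module $M[k]$, said to have degree $k$, and is
$\tau^mI(x)$ for a unique pair $(m,x)$. Also $\tau^{-1}I(x)=P(x)[1]$. If the
vertices $x_1,x_2,\dots$ are ordered so that arrows increase, then $\tau$ acts on
classes as the Coxeter element $s_{x_1}s_{x_2}\cdots$, and $[I(x_k)]$ is the image
of the simple root at $x_k$ under $s_{x_1}\cdots s_{x_{k-1}}$.

Order the vertices $(i,a)$ lexicographically. Since each $s_i$ is $R$-linear,
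\begin{equation}\label{e:class}
[\tau^mI(i,a)]=\psi_a\alpha,\qquad\text{where }
\alpha=(s_1\cdots s_N)^ms_1\cdots s_{i-1}(e_i)\in We_i .
\end{equation}

\begin{defn}\label{d:rule}
Let $\Gamma$ be the set of objects $\tau^mI(i,0)$. For $X=\tau^mI(i,0)$, put
$\psi_aX=\tau^mI(i,a)$, and call these $n$ objects the \emph{column} of $X$. This
makes the free abelian group on the indecomposables of $\der$ a free $R$-module
with basis $\Gamma$. In particular, it defines $rY$ up to isomorphism for all
$r\in R_+$ and $Y\in\der$.
\end{defn}

\begin{lem}\label{l:col}
An indecomposable $X$ lies in $\Gamma$ if and only if $\langle[X],[X]\rangle=1$.
In that case $\psi_aX$ is the indecomposable of class $\psi_a[X]$ having the same
degree as $X$.
\end{lem}

\begin{proof}
In~\eqref{e:class} we have $\langle\psi_a\alpha,\psi_a\alpha\rangle=\psi_a^2$,
which equals $1$ only for $a=0$, by~\eqref{e:weights}. The degrees of
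$\tau^mI(i,0)$ and $\tau^mI(i,a)$ agree for $m=0$. Applying $\tau^{\pm1}$ changes
the degree by $\mp1$ if the class changes sign, and preserves it otherwise. As
$\alpha$ and $\psi_a\alpha$ have the same sign, the degrees agree for all $m$.
\end{proof}

So columns are respected by the shift as well as by $\tau$. Everything above also
applies to full subquivers of $Q'$, and the lemma shows that the column of a
module can be computed in any such subquiver that supports it.

\begin{proof}[Proof of Theorem~\ref{A}]
Part (b) is~\eqref{e:class} together with Lemma~\ref{l:col}. For
$X\in\Gamma$, formula~\eqref{e:class} shows that $d[X]$ is a root of $\Delta'$,
which is positive exactly when $X$ has even degree.

Conversely, any root of $\Delta'$ is $d(\alpha)$ for some $\alpha=ge_i$ with
$g\in W$. Then $\alpha$ is a root of $\Delta$ with
$\langle\alpha,\alpha\rangle=1$, so up to sign it is the class of a module in
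$\Gamma$. If a root $\beta$ of $\Delta$ has the same projection, then the root
$g^{-1}\beta$ lies in $\pm R_+^N$ and projects to $e_i$. By~\eqref{e:weights}
this forces $g^{-1}\beta=e_i$, that is, $\beta=\alpha$.
\end{proof}

\section{The semiring action}\label{s:action}

\subsection{Definitions}
\begin{defn}[\cite{DT}]\label{d:action}
An \emph{action} of $R_+$ on an abelian (or triangulated) category is a family
of exact (or triangulated) $K$-linear endofunctors $\wh r$, $r\in R_+$, with
natural isomorphisms
\begin{equation}\label{e:action}
\wh{r+s}\cong\wh r\oplus\wh s,\qquad\wh{rs}\cong\wh r\,\wh s,\qquad
\wh1\cong\id,\qquad\wh0\cong0,
\end{equation}
such that $\wh r$ is injective on all spaces $\Ext^l(X,Y)$ for $r\neq0$.
\end{defn}

The last condition is automatic. Indeed, $t(r^2)\ge1$ for $r\ne0$, so the
identity functor is a direct summand of $\wh r\,\wh r$.

An object $L$ is \emph{generated} by $M$, with index $r-s$, if
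$rM\cong sM\oplus L$. Write $L_1\le L_2$ if $L_1\cong L_2$, or if both are
generated by one object with indices satisfying $d(r_1)<d(r_2)$. A set of
indecomposables is a \emph{set of $R_+$-generators} if every object is a direct
sum of objects generated by its members. It is \emph{minimal} if it has an
injection $\theta$ into any other such set with $X\le\theta(X)$ for all $X$.

In this section $K$ is not exceptional. Let $q\in K$ be a primitive $(2n+1)$-th
root of unity, or let $q=1$ if $K$ has characteristic $2n+1$. Put
\[
\delta=-q-q^{-1},\qquad v_k=u_k(\delta)=(-1)^k(q^k+q^{k-2}+\dots+q^{-k}).
\]
Then $v_n=v_{n-1}$, and $v_k\neq0$ for $0\le k<2n$. By a \emph{triple} on a
category we mean a $K$-linear endofunctor $\Psi$ with natural transformations
$\eta\colon\id\to\Psi^2$ and $\eps\colon\Psi^2\to\id$ such that
\begin{equation}\label{e:zigzag}
\eps\Psi\circ\Psi\eta=\id_\Psi=\Psi\eps\circ\eta\Psi,\qquad\eps\circ\eta=\delta .
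\end{equation}
The first two equations, the zigzag identities, say that $\Psi$ is adjoint to
itself. Recall that the cluster category $\clus$ has the objects of $\der$, with
$\Hom_\clus(X,Y)=\bigoplus_m\Hom_\der(X,\Phi^mY)$ for $\Phi=\tau[-1]$. It is
$\Hom$-finite and Krull--Schmidt, and its indecomposables are the indecomposable
modules and the $P(x)[1]$~\cite{BMRRT}. So Definition~\ref{d:rule} passes to
$\clus$.

\subsection{One self-adjoint functor}
\begin{lem}\label{l:Psi}
There is a triple on $\md KQ$ such that $\Psi$ is exact and $[\Psi M]=\psi_1[M]$.
\end{lem}

\begin{proof}
Let $\calV$ be the category of $n$-tuples $V=(V_a)$ of finite-dimensional vector
spaces, and put $(EV)_a=\bigoplus_{b\sim a}V_b$. The summands of $E^lV$ are
indexed by walks of length $l$. Let $\eta$ map $V_a$ to each summand $(a,b,a)$ of
$E^2V$ with coefficient $v_b$. Let $\eps$ map the summand $(a,b,a)$ to $V_a$ with
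coefficient $v_a^{-1}$, and kill the remaining summands. The two zigzags act on
the summand $(a,b)$ of $EV$ by $v_a/v_a$ and $v_b/v_b$, and
$\sum_{b\sim a}v_b=\delta v_a$. So $(E,\eta,\eps)$ is a triple on $\calV$.

Choose $\kappa\in K$ with $\kappa^2=q$, and set
\[
\sigma=\kappa\id+\kappa^{-1}\eta\circ\eps\colon E^2\to E^2.
\]
Expanding with~\eqref{e:zigzag} and using $\kappa^2+\delta+\kappa^{-2}=0$, we get
\begin{equation}\label{e:slide}
\begin{aligned}
\sigma E\circ E\sigma\circ\eta E&=E\eta+(\kappa^2+\delta+\kappa^{-2})\,\eta E=E\eta,\\
E\eps\circ\sigma E\circ E\sigma&=\eps E+(\kappa^2+\delta+\kappa^{-2})\,E\eps=\eps E.
\end{aligned}
\end{equation}

A representation of $Q$ consists of objects $M_1,\dots,M_N$ of $\calV$, a map
$M_i\to M_j$ whenever $r_{ij}=1$, and a map $f\colon M_i\to EM_j$ for the arrow
with $r_{ij}=\psi_1$. Define $\Psi$ by applying $E$ to all these data and to
morphisms, except that $f$ is replaced by $\sigma_{M_j}\circ Ef$. This functor is
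exact and multiplies classes by $\psi_1$. In $\Psi^2M$ the map $f$ has become
$(\sigma E\circ E\sigma)_{M_j}\circ E^2f$. Hence~\eqref{e:slide} and naturality
show that the maps $\eta_{M_i}$ and $\eps_{M_i}$ form morphisms of
representations $M\to\Psi^2M$ and $\Psi^2M\to M$. They
satisfy~\eqref{e:zigzag}, since they do so at each $i$.
\end{proof}

\begin{lem}\label{l:descent}
This triple induces triples on $\der$ and $\clus$, and $\Psi X\cong\psi_1X$ for
every object $X$.
\end{lem}

\begin{proof}
Applying it termwise to complexes gives a triple on $\der$ that commutes with the
shift. Let $S=\tau[1]$ be the Serre functor. For $G=\Psi$ and $G=\Psi^2$, Yoneda's
lemma turns the chain
\begin{multline*}
\Hom(X,GSY)\cong\Hom(GX,SY)\cong\Hom(Y,GX)^*\\
\cong\Hom(GY,X)^*\cong\Hom(X,SGY)
\end{multline*}
into an isomorphism $\theta_G\colon GS\to SG$, and
$\theta_{\Psi^2}=\theta_\Psi\Psi\circ\Psi\theta_\Psi$. By the zigzag identities,
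the adjunction $\Hom(\Psi^2X,Y)\cong\Hom(X,\Psi^2Y)$ matches precomposition by
$\eps$ with postcomposition by $\eta$, and precomposition by $\eta$ with
postcomposition by $\eps$. Following these maps along the chain gives
$\theta_{\Psi^2}\circ\eta S=S\eta$ and $S\eps\circ\theta_{\Psi^2}=\eps S$. So
$\Psi$ commutes with $\Phi=S[-2]$ by an isomorphism that $\eta$ and $\eps$
respect, and the triple descends to $\clus$.

Having an exact left adjoint, $\Psi$ preserves injective modules. These are
determined by their classes, so $\Psi I(x)\cong\psi_1I(x)$. As $\Psi$ commutes
with $\tau$, the same holds for all objects.
\end{proof}

\begin{lem}\label{l:JW}
On each of $\md KQ$ and $\clus$ there are functors $\wh r$
satisfying~\eqref{e:action} and $\wh rX\cong rX$. They are direct sums of
summands of powers of $\Psi$.
\end{lem}

\begin{proof}
For a functor $G$ and an endomorphism $h$ of $\Psi G$, put
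$\tr h=\eps G\circ\Psi h\circ\eta G$. Start with $\Psi_0=\id$ and $\Psi_1=\Psi$.
Suppose that $1\le k<2n$ and that $\Psi_k$ is a summand of $\Psi\Psi_{k-1}$, with
inclusion $\iota$ and projection $\pi$ such that $\tr(\iota\pi)=v_k/v_{k-1}$.
This holds for $k=1$. Consider
\[
f=\Psi\pi\circ\eta\Psi_{k-1}\colon\Psi_{k-1}\to\Psi\Psi_k,\qquad
g=\eps\Psi_{k-1}\circ\Psi\iota\colon\Psi\Psi_k\to\Psi_{k-1}.
\]
Then $gf=v_k/v_{k-1}\ne0$, and the zigzag identities give $\tr(fg)=\pi\iota=1$.
So $\Psi\Psi_k\cong\Psi_{k-1}\oplus\Psi_{k+1}$, where $\Psi_{k+1}$ is the image of
the idempotent $1-(v_{k-1}/v_k)fg$. This idempotent has trace
$\delta-v_{k-1}/v_k=v_{k+1}/v_k$, so the induction continues up to $\Psi_{2n}$.

Both categories have finitely many indecomposables, so their $K$-linear
endofunctors form $\Hom$-finite Krull--Schmidt categories. In the split
Grothendieck ring $\mathcal K$ of endofunctors we have $[\Psi_k]=u_k([\Psi])$.
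Thus $\Psi_k$ acts on objects as $\psi_k$. In particular $\Psi_{2n}=0$, and we
obtain a ring homomorphism $\ZZ[x]/(u_{2n})\to\mathcal K$.

The even polynomials form a subring of $\ZZ[x]/(u_{2n})$ with basis
$u_0,u_2,\dots,u_{2n-2}$. Since $\psi_k=\psi_{2n-1-k}$, the quotient map to $R$
takes this basis bijectively to the basis $(\psi_a)$. This gives a ring
homomorphism $R\to\mathcal K$ sending each $r\in R_+$ to the class of a direct sum
$\wh r$ of functors $\Psi_{2k}$. Functors with equal classes are isomorphic, which
proves~\eqref{e:action}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The functors $\wh r$ on $\md KQ$ are exact because $\Psi$ is, and they act
termwise on $\der$. It remains to treat the generators, which involves only
Definition~\ref{d:rule}. By Theorem~\ref{A} and~\eqref{e:weights}, an
indecomposable projects to a root if and only if it lies in $\Gamma$. These
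objects generate, since every indecomposable is some $\psi_aX$. Given another set
of generators, each $X\in\Gamma$ in the category is generated by one of its
members $\theta(X)$. An indecomposable generates only sums of objects in its own
column, so $\theta(X)=\psi_aX$ for some $a$. Hence $\theta$ is injective, and
$X\le\theta(X)$ by~\eqref{e:weights}.
\end{proof}

\section{Cluster categories and $R_+$-tilting objects}\label{s:cluster}

We recall from~\cite{BMRRT} that $\dim\Ext^1_\clus$ is symmetric and
$\tau$-invariant, and that for modules $L$ and $M$,
\begin{equation}\label{e:ext}
\begin{gathered}
\Ext^1_\clus(L,M)\cong\Ext^1_{KQ}(L,M)\oplus\Ext^1_{KQ}(M,L)^*,\\
\Ext^1_\clus(P(x)[1],M)\cong M_x,\qquad\Ext^1_\clus(P(x)[1],P(y)[1])=0 .
\end{gathered}
\end{equation}
A basic rigid object is tilting if and only if it has $|Q_0|=nN$ indecomposable
summands.

Write $P_i=P(i,0)$. The image $\Gamma_\clus$ of $\Gamma$ in $\clus$ consists of the
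modules in $\Gamma$ and the objects $P_i[1]$. Each of its elements is
$\tau^mP_i[1]$ for some $m$ and $i$, and $\psi_aP_i[1]=P(i,a)[1]$. Call
$X,Y\in\Gamma_\clus$ \emph{compatible} if $\Ext^1_\clus(\psi_aX,\psi_bY)=0$ for all
$a,b$. This relation is $\tau$-invariant, so it is reflexive by~\eqref{e:ext}.

\begin{defn}
A \emph{cluster} is a maximal set of pairwise compatible elements of
$\Gamma_\clus$. A \emph{basic $R_+$-tilting object} $T$ is the direct sum of a
cluster, and we put $\wh T=\bigoplus_a\psi_aT$. Removing one indecomposable
summand from $T$ gives an \emph{almost complete} $R_+$-tilting object.
\end{defn}

This is the definition of~\cite{DT}, since pairwise compatibility says that
$\Ext^1_\clus(rT,sT)=0$ for all $r,s\in R_+$.

\begin{prop}\label{p:clusters}
The following hold for $Q'$ and for each of its non-empty full subquivers, where
$N$ is the number of vertices.
\begin{enumerate}
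\item Every cluster has $N$ elements.
\item Any $N-1$ pairwise compatible elements lie in exactly two clusters. The two
additional elements $X,X'$ satisfy
$\dim\Ext^1_\clus(\psi_aX,\psi_bX')=\delta_{ab}$.
\item Any two clusters are joined by a sequence of the exchanges in (b).
\end{enumerate}
\end{prop}

\begin{proof}
If $N=1$, then $Q$ consists of $n$ isolated vertices and
$\Gamma_\clus=\{P_1,P_1[1]\}$. All three claims follow from~\eqref{e:ext}.

Let $N\ge2$. By~\eqref{e:ext}, the elements other than $P_i[1]$ that are
compatible with $P_i[1]$ are the $P_j[1]$ with $j\neq i$, and the modules
$M\in\Gamma$ with $[M]_i=0$. By Lemma~\ref{l:col}, these form the set
$\Gamma_\clus$ of the quiver $Q'\setminus\{i\}$. By~\eqref{e:ext} again, the
numbers $\dim\Ext^1_\clus(\psi_aX,\psi_bY)$ between them are the same for both
quivers. Any non-empty subset of $\Gamma_\clus$ contains some $P_i[1]$ after
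applying a power of $\tau$. So induction gives (a) and (b), and shows that two
clusters with a common element are joined by exchanges.

Every cluster meets one of the clusters
$\Lambda_m=\tau^m\{P_1[1],\dots,P_N[1]\}$. Since $\tau\cong[1]$ in $\clus$, the
simple module $P_N$ lies in $\Lambda_{-1}$. It is compatible with
$P_1[1]\in\Lambda_0$, so some cluster meets both $\Lambda_{-1}$ and $\Lambda_0$.
Applying powers of $\tau$, we see that all the $\Lambda_m$ are joined, which
proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(a)--(d)]
Parts (b) and (c) are contained in Proposition~\ref{p:clusters}. The object
$\wh T$ is basic and rigid with $nN$ summands, so it is tilting. Its summands in
$\Gamma_\clus$ recover $T$, which proves (a).

For (d), let $K$ be non-exceptional. The functors $\wh r$ on $\clus$ preserve
$\add\wh T$, because $\wh T$ is a sum of whole columns. Now $\md A_T$ is the
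category of contravariant $K$-linear functors $\add\wh T\to\md K$.
Precomposition with $\wh r$ is exact on this category, and it
satisfies~\eqref{e:action} since $R$ is commutative. So it is an action. As $\Psi$
is self-adjoint, $\Hom_\clus(\wh T,-)$ intertwines the two actions on objects.
\end{proof}

\section{Mutations, $c$-vectors and $g$-vectors}\label{s:cg}

\subsection{Mutation over $R$}
For a matrix $M=(m_{ij})$ over $R$, let $\rho(M)$ be the integer matrix with entry
$t(\psi_am_{ij}\psi_b)$ in position $((i,a),(j,b))$. This is the matrix of $M$ as
a $\ZZ$-linear map, so $\rho$ is injective and respects products and transposes.
Column $(j,b)$ of $\rho(M)$ is $\psi_b$ times column $j$ of $M$. In particular,
\begin{equation}\label{e:project}
\text{projecting the columns of weight $1$ of $\rho(M)$ gives $d(M)$.}
\end{equation}
The exchange matrices of $Q$ and $Q'$ are $\rho(B_0)$ and $d(B_0)$, where
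$B_0=(r_{ij}-r_{ji})$.

Call an element \emph{signed} if it lies in $R_+\cup-R_+$, and a matrix signed if
all its entries are. For signed $r$, put $[r]_+=r$ if $r\in R_+$, and $[r]_+=0$
otherwise. If $M=\binom BC$ is signed and $B$ is skew-symmetric, we define
$\mu_kM$ by the usual rule: negate row and column $k$, and add
\[
[m_{ik}]_+[m_{kj}]_+-[-m_{ik}]_+[-m_{kj}]_+
\]
to every other entry $m_{ij}$. Both $d$ and $\rho$ commute with $[-]_+$ on signed
elements. Moreover $b_{kk}=0$, so mutating $\rho(M)$ at one vertex $(k,a)$ does not
change the rows and columns of the other vertices over $k$. Hence
\begin{equation}\label{e:mut}
d(\mu_kM)=\mu_k\,d(M),\qquad\rho(\mu_kM)=\Bigl(\prod_a\mu_{(k,a)}\Bigr)\rho(M).
\end{equation}
The only remaining issue is whether $\mu_kM$ is signed again.

\begin{lem}\label{l:sign}
For $X,Y\in\Gamma$, the element
$\omega=\langle[X],[Y]\rangle-\langle[Y],[X]\rangle$ is signed.
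\end{lem}

\begin{proof}
The coefficient of $\psi_a$ in $\omega$ is $\chi(\psi_aX,Y)-\chi(Y,\psi_aX)$. It is
unchanged by applying $\tau$ to both objects, and changes sign when either is
shifted. So we may assume that $X=P_i$ and that $Y$ is a module. If $Y$ is not
projective, then $\Hom(Y,P(i,a))=0$, and every coefficient is non-negative. If
$Y=P_j$, the coefficient is $\dim\Hom(P(i,a),P_j)-\dim\Hom(P_j,P(i,a))$. For
$i\ne j$, one of these two terms vanishes for all $a$, as $Q'$ is acyclic. For
$i=j$ we have $\omega=0$.
\end{proof}

We use two facts about the \emph{integer} quiver $Q$. Let
$\binom{\wh B}{\wh C}$ be obtained from $\binom{\rho(B_0)}{\id}$ by mutations.
First, the columns of $\wh C$ are roots of $\Delta$~\cite[Theorem~1.4]{ST}.
Second, the $G$-matrix is $(\wh C^T)^{-1}$, with integer entries, and
$\wh B=\wh C^T\rho(B_0)\wh C$~\cite[Theorem~1.2, Remark~2.1]{NZ}.

\begin{prop}\label{p:seeds}
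Every sequence of mutations of $\binom{B_0}{\id}$ is defined. The resulting matrix
$\binom BC$ is signed, and the columns of $C$ are classes of objects of $\Gamma$.
\end{prop}

\begin{proof}
Use induction on the length of the sequence. All earlier matrices are signed, so
$\binom BC$ is defined, and~\eqref{e:mut} shows that the two facts apply to its
image under $\rho$. Let $c_j$ be a column of $C$. Both $c_j$ and $\psi_1c_j$ are
columns of $\rho(C)$, so both are roots of $\Delta$. Write $c_j=\psi_a[X]$ with
$X\in\Gamma$. Then
\[
1=\chi(\psi_1c_j,\psi_1c_j)=t\bigl((\psi_1\psi_a)^2\bigr)=\#\{b:b\sim a\},
\]
which forces $a=0$. So the columns of $C$ are as claimed, and $C$ is signed.
Finally $B=C^TB_0C$, that is,
$b_{ij}=\langle c_j,c_i\rangle-\langle c_i,c_j\rangle$. This is signed by
Lemma~\ref{l:sign}.
\end{proof}

For each such $B$, the entries in block $(i,j)$ of $\rho(B)$ are zero or have the
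sign of $d(b_{ij})$, and
\[
\sum_aw_a\,\rho(B)_{(i,a),(j,b)}=d(b_{ij})\,w_b .
\]
These two conditions, holding after all mutations, are the definition
in~\cite{DT} of a weighted unfolding. Thus \emph{the quiver of $\rho(B)$ folds onto
the quiver of $d(B)$}. In particular, $F$ is indeed a weighted folding.

\subsection{Proofs of the remaining results}
\begin{proof}[Proof of Theorem~\ref{D}]
By Proposition~\ref{p:seeds} and~\eqref{e:mut}, corresponding $C$-matrices of $Q'$
and $Q$ have the form $d(C)$ and $\rho(C)$. The columns of $d(C)$ are roots of
$\Delta'$ by Theorem~\ref{A}. The inverse of an $R$-linear bijection is $R$-linear,
so the $G$-matrix of $Q$ is $\rho(G)$ for $G=(C^T)^{-1}$. Since $d$ is a ring
homomorphism, $d(G)=(d(C)^T)^{-1}$. Now apply~\eqref{e:project} to $C$ and $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(e)]
By~\cite{BMR}, quivers of cluster-tilted algebras have no loops or $2$-cycles, and
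exchanging one summand of a tilting object mutates the quiver at that summand. For
$T=T_1\oplus\dots\oplus T_N$, label the summand $\psi_aT_i$ of $\wh T$ by $(i,a)$.
We claim that the quiver of $A_T$ has matrix $\rho(B_T)$ for some $B_T$ in the
mutation class of $B_0$. This holds for $T=\bigoplus_iP_i$, where $A_T=KQ$.

Suppose that it holds for $T$, and let $T'$ be obtained by exchanging $T_k$ for
$T_k'$. Replace the summands $\psi_aT_k$ of $\wh T$ by $\psi_aT_k'$ one at a time.
By Proposition~\ref{p:clusters}(b), each intermediate object is rigid, and hence
tilting. So the quiver undergoes the mutations $\mu_{(k,a)}$, and
by~\eqref{e:mut} the quiver of $A_{T'}$ has matrix $\rho(\mu_kB_T)$. The claim now
follows for all $T$ from Proposition~\ref{p:clusters}(c). The folded quivers of
$A_T$ and $A_{T'}$ have matrices $d(B_T)$ and $d(\mu_kB_T)=\mu_kd(B_T)$.
\end{proof}

\section{Exceptional fields}\label{s:exc}

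Let $K$ be exceptional. Then $N=2$, and $Q$ is the bipartite quiver of type
$A_{2n}$, with sources $(1,a)$ and sinks $(2,a)$. We first construct the functors,
and then show that the conclusion cannot be strengthened.

\begin{prop}
Theorems~\ref{B} and~\ref{C}(d) hold over $K$, with the isomorphisms
$\wh{rs}\cong\wh r\,\wh s$ understood on objects.
\end{prop}

\begin{proof}
Fix $a>0$. Over any field, a choice $\lambda$ of a morphism
$\psi_aP(y)\to\psi_aP(x)$ for each arrow $x\to y$ defines an exact functor
$G_\lambda$, with $(G_\lambda M)_x=\Hom(\psi_aP(x),M)$. The components of these
morphisms are scalar multiples of arrows, and we take the scalars as coordinates
of $\lambda$.

Let $L$ and $M$ be indecomposable. They are interval modules, and we take their
non-zero maps to be $1$. The minimal projective presentation of $L$ involves each
arrow at most once. So it exhibits $\Hom(L,G_\lambda M)$ as the kernel of a matrix
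whose non-zero entries are, up to sign, distinct coordinates of $\lambda$. There is
no cancellation in the minors of such a matrix (cf.~\cite{Ed}). Hence the generic
value of $\dim\Hom(L,G_\lambda M)$ is independent of the field.

Over $\mathbb C$, the functor $\wh{\psi_a}$ of Lemma~\ref{l:JW} is some $G_\lambda$.
Indeed, the exact functor $M\mapsto(\wh{\psi_a}M)_x$ is represented by a projective
module, and evaluating on simples shows that this is $\psi_aP(x)$. The module
$\psi_aM$ is rigid, so it has an open orbit, and the generic value is
$\dim\Hom(L,\psi_aM)$. These dimensions do not depend on the field either, and
they determine a module. So over $K$ a generic $\lambda$ gives
$G_\lambda M\cong\psi_aM$ for all $M$. Take $\wh{\psi_a}=G_\lambda$ and $\wh1=\id$,
and extend by direct sums.

The functor $G_\lambda$ is faithful, as it is exact and kills no non-zero module.
Let $0\to L\to Y\to M\to0$ be non-split, with $L$ and $M$ indecomposable. Each
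indecomposable summand of $Y$ has a non-zero non-invertible map to $M$. There are
no such maps within a column, which is a $\tau$-translate of a set
$\{I(i,b)\}_b$. So $G_\lambda Y$ has no summand in the column of $M$, and the
sequence stays non-split under $G_\lambda$. This gives injectivity on $\Ext^1$, and
hence on all morphisms in $\der$.

Finally, $B_T=\pm B_0$ for every $T$. So the quiver of $A_T$ is isomorphic to $Q$
and has no paths of length two, whence $A_T\cong KQ$.
\end{proof}

\begin{prop}
Over $K$, no action on $\md KQ$ in the sense of Definition~\ref{d:action} satisfies
$\wh rM\cong rM$ for all $r$ and $M$.
\end{prop}

The condition $\wh rM\cong rM$ is the rule prescribed in~\cite[Section~6.1]{DT}.

\begin{proof}
Suppose there is such an action, and put $\Psi=\wh{\psi_1}$. Let $z$ be a natural
endomorphism of $\Psi$. For a module $M\in\Gamma$ the module $\Psi M$ is
indecomposable, so $z_M$ is a scalar. Two such scalars agree if the modules are
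linked by a non-zero morphism or extension, since $\Psi$ does not kill it. The
modules in $\Gamma$ form the two boundary rows of the Auslander--Reiten quiver.
Almost split sequences link the modules in each row, and $P(1,0)\to I(1,0)$ links
the rows. These rows contain all indecomposables of length two, so by exactness
$z$ is one and the same scalar on all simple modules.

As $\psi_1^2=1+\psi_2$, there are natural transformations
$\eta\colon\id\to\Psi^2$ and $\eps\colon\Psi^2\to\id$ with $\eps\circ\eta=1$. The
modules supported on the sources form a copy of $\calV$, on which $\Psi\cong E$. Let
$p_{ab}$ be the product of the coefficients of $\eta$ and $\eps$ at the walk
$(a,b,a)$. The composite of the two zigzags acts on the summand $(a,b)$ of $E$ by
$p_{ab}p_{ba}$. By the previous paragraph, there is therefore a constant $c$ with
\[
p_{ab}p_{ba}=c\quad(a\sim b),\qquad\sum_{b\sim a}p_{ab}=1 .
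\]
Put $l=n-1$. If $c=0$, we find successively $p_{01}=1$, $p_{10}=0$, $p_{12}=1$, and
so on up to $p_{ll}=1$, contradicting $p_{ll}^2=c$. So every $p_{ab}$ is non-zero.

Put $\gamma=1/p_{ll}$, $y_a=\gamma p_{a,a+1}$ for $a<l$, and $y_l=1$. The equations
become $y_0=\gamma$ and $y_a=\gamma-1/y_{a-1}$, so
$y_a=u_{a+1}(\gamma)/u_a(\gamma)$. Thus $u_n(\gamma)=u_{n-1}(\gamma)$ and all
$u_a(\gamma)$ are non-zero. Consequently $2n+1$ is the least $k>0$ with
$u_{k-1}(\gamma)=0$. Write $\gamma=q+q^{-1}$. This least $k$ is the characteristic
of $K$ if $q^2=1$, and the order of $q^2$ otherwise. Neither can equal $2n+1$ when
$K$ is exceptional.
\end{proof}

\end{document}
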